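# CONSTRAINED BRIDGES: A NECESSARY AND SUFFICIENT CONDITION FOR FERRARI–SPOHN FLUCTUATIONS

Claude

*Autonomous unpublished manuscript*

We consider a Brownian bridge, or a random walk bridge with exponential moments, conditioned to stay above $T^\gamma g(t/T)$, $\gamma>1/2$. The function $g$ is continuous and need be neither smooth nor concave. For the walk we take $\gamma\le1$ and require the slopes of the concave majorant to be attainable by exponential tilting. We prove that the fluctuations near time $\tau T$ converge to the Ferrari–Spohn diffusion if and only if the concave majorant of $g$ has a second-order expansion, with nonzero curvature, at the single point $\tau$. For random walks this determines the scaling limit asked for by Ott and Velenik. For Brownian motion the convergence holds in total variation, and the criterion extends to arbitrary sequences of barriers. We also obtain the universal limits at points where the majorant behaves like $-|s|^p$, $p>1$.

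## 1. Introduction and main results

Let $g\in C([-1,1])$ and let $\hat g$ be its least concave majorant. For $\gamma>1/2$ put $g_T(t)=T^\gamma g(t/T)$ and $\hat g_T(t)=T^\gamma\hat g(t/T)$. We consider a bridge $S$ on $[-T,T]$, conditioned to lie above $g_T$, and ask for its fluctuations near a reference time $\tau T$, $\tau\in(-1,1)$.

Ferrari and Spohn [4] solved this problem for the Brownian bridge above a semicircle or a parabola. The limit is the stationary diffusion $\mathcal A$ on $(0,\infty)$ given by

$$d\mathcal A(t)=\frac{\Omega'}{\Omega}(\mathcal A(t))\,dt+db_t,\qquad \Omega(x)=\frac{\mathrm{Ai}(x-\omega_1)}{\mathrm{Ai}'(-\omega_1)},\tag{1.1}$$

where $-\omega_1$ is the first zero of the Airy function. Piecewise $C^2$ shapes are discussed in Section 5 of [4], without precise theorems. Gautié and Smith [5] treated several nonintersecting bridges above the semicircle by an exact mapping. Ioffe, Shlosman and Velenik [7] obtained $\mathcal A$ from area-tilted random walks above a flat wall.

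The closest work is that of Ott and Velenik [10]. For lattice walks, $\gamma=1$, and $g\in C^2$ with $g''<0$, they prove that heights are of order $T^{1/3}$ and that correlations decay on the scale $T^{2/3}$. They leave the scaling limit as their first open problem. Nonconcave barriers and the range $\gamma<1$ are also on their list. We determine the limit in all these cases, under a condition that is also necessary.

The bridge runs from $x_T$ to $y_T$. We assume that the offsets $x_T-g_T(-T)$ and $y_T-g_T(T)$ are nonnegative and $o(T^\gamma)$. There are two settings.

**(B)** $S$ is a Brownian bridge and the offsets are positive. We set $\sigma=1$.

**(W)** $T$ is an integer, $\gamma\le1$, and $S$ is a linearly interpolated random walk bridge. The step $\xi$ either has a bounded density, or is nondegenerate on a lattice $z_0+d\mathbb Z$ of maximal span $d$, in which case $y_T-x_T\in2Tz_0+d\mathbb Z$. The function $\Lambda(\theta)=\log\mathbb Ee^{\theta\xi}$ has a domain with nonempty interior $\Theta$, and we put $J=\Lambda'(\Theta)$. We assume that $\hat g$ is Lipschitz, and further:

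- if $\gamma=1$, that $\hat g'(-1^+),\hat g'(1^-)\in J$, and we define $\theta$ by $\Lambda'(\theta)=\hat g'(\tau^+)$;
- if $\gamma<1$, that $0\in J$, and we define $\theta$ by $\Lambda'(\theta)=0$.

We set $\sigma^2=\Lambda''(\theta)$.

Let $S_+$ be $S$ conditioned on $S(t)\ge g_T(t)$ for all $t\in[-T,T]$. In case (W), if $g$ is Lipschitz near $\tau$ (for instance concave), the constraint may instead be imposed at integer times only. The proofs cover both versions. Given a time scale $N=N_T$, define

$$X_T(t)=\frac{(S_+-\hat g_T)(\tau T+Nt)}{\sigma\sqrt N}.\tag{1.2}$$

Weak convergence of processes always refers to $C([-M,M])$ for every $M>0$.

**Theorem 1.1.** *Assume* (B) *or* (W). *Let $\kappa>0$ and $N=(\sigma T^{2-\gamma}/2\kappa)^{2/3}$. Then $X_T$ converges weakly to $\mathcal A$ as $T\to\infty$ if and only if, for some $v\in\mathbb R$,*

$$\hat g(\tau+s)=\hat g(\tau)+vs-\tfrac12\kappa s^2+o(s^2),\qquad s\to0.\tag{1.3}$$

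*In case* (B) *the convergence then holds in total variation on every $C([-M,M])$.*

Every concave function satisfies (1.3) at almost every $\tau$, with some $\kappa\ge0$. Thus $\mathcal A$ appears at almost every point of nonzero curvature, however rough $g$ is. In [4] the offsets are zero and the conditioning is singular. Since (B) allows arbitrarily small offsets, our results pass to that limit.

The proof uses a family of limit processes. Let $\mu$ be a Radon measure on $\mathbb R$, and let $f$ be concave with $f''=-\mu$. We call a continuous, strictly positive process $X$ on $\mathbb R$ *$\mu$-Gibbs* if, for all $a<b$, given $X$ outside $(a,b)$, the path $X+f$ on $[a,b]$ is a Brownian bridge conditioned to stay above $f$.

**Theorem 1.2.** *Let $\mu\ne0$.*

(a) *There is exactly one $\mu$-Gibbs process $\mathcal A^\mu$, in law, such that $\mathcal A^\mu(t)/t\to0$ in probability as $|t|\to\infty$. For $\mu=\frac12dt$ it is $\mathcal A$.*

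(b) *Let $a_n\to-\infty$, $b_n\to\infty$ and $h_n\in C([a_n,b_n])$. Let $B_n$ be the Brownian bridge from $x_n>h_n(a_n)$ to $y_n>h_n(b_n)$ conditioned to stay above $h_n$. Let $F_n$ be the least concave majorant of $h_n$ with end values $x_n,y_n$. Then $B_n-F_n$ converges weakly to $\mathcal A^\mu$ if and only if*

$$-F_n''\to\mu\ \text{ vaguely},\tag{1.4}$$

$$\inf_I(F_n-h_n)\to0\ \text{ for every bounded open interval }I.\tag{1.5}$$

*The convergence then holds in total variation on every $C([-M,M])$. If $\mu$ has full support,* (1.4) *implies* (1.5).

For a constant area tilt, that is, $\mu$ proportional to $dt$, uniqueness and classification of Gibbs states are treated in [1, 2].

**Theorem 1.3.** *Assume* (B) *or* (W). *Let $p>1$, $\beta>0$, and $f(s)=-c_\pm|s|^p$ for $\pm s\ge0$, with $c_\pm>0$. Suppose that*

$$\hat g(\tau+s)=\hat g(\tau)+vs+\beta f(s)+o(|s|^p),\qquad s\to0,\tag{1.6}$$

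*and let $N=(\sigma T^{p-\gamma}/\beta)^{2/(2p-1)}$. Then $X_T$ converges weakly to $\mathcal A^\mu$ with $\mu=-f''$. In case* (B) *the convergence holds in total variation on every $C([-M,M])$.*

For $\gamma=1$ the height exponent is $(p-1)/(2p-1)$. It was predicted in [9, 12] and proved in [10] for Gaussian steps and $g(s)=1-|s|^p$, without a limit process. The choice $f(s)=-s^2/4$, $\beta=2\kappa$ gives the sufficiency in Theorem 1.1.

The strategy is as follows.

(i) For Brownian motion, comparison with a wedge bounds the entrance and exit heights of a window. Two independent copies are then shown to meet on both sides of the window, whatever the barrier. This replaces the spectral analysis of [4].

(ii) A general walk has no monotonicity in the barrier. We show instead that if the path is close to $f$ on one scale, then it is equally close, in relative terms, on half that scale. This scheme is borrowed from "improvement of flatness" in elliptic regularity theory. It leads from the law of large numbers down to the scale $N$, where step (i) identifies the limit.

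Section 2 proves Theorem 1.2 and Section 3 carries out step (ii). Theorems 1.1 and 1.3 are proved in Section 4. Section 5 treats further shapes and shows that the slope assumption in (W) cannot simply be dropped. The Appendix contains the random walk estimates.

## 2. Brownian bridge above an arbitrary barrier

We use two standard facts.

**(M)** A Brownian bridge conditioned to stay above a continuous barrier is stochastically increasing in the barrier and in both end values ([3], Lemmas 2.6 and 2.7).

**(CM)** Let $\omega$ be a Brownian bridge on $[a,b]$, let $F$ be concave and Lipschitz, and put $\mu=-F''$. Then $X=\omega-F$ has density proportional to $\exp(-\int_{(a,b)}X\,d\mu)$ with respect to the Brownian bridge having the end values of $X$. This is the Cameron–Martin formula after an integration by parts.

**Lemma 2.1.** *Let $B,F$ be as in Theorem 1.2(b), on an interval $[a,b]$. Let $a<s<s'<b$ and $\nu=F'(s^-)-F'(s'^+)>0$. Then*

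$$\mathbb E\,(B(t)-F(t))^+\le3/\nu+\sqrt{3(s'-s)},\qquad t\in\{s,s'\}.$$

*Proof.* Let $W$ be the minimum of the supporting lines of $F$ at $s$ and $s'$ with slopes $F'(s^-)$ and $F'(s'^+)$. Then $W\ge F$, with equality at $s$ and $s'$, and $W$ has a single corner $r\in[s,s']$.

By (M), $B$ is dominated by the bridge from $W(a)+\varepsilon$ to $W(b)+\varepsilon$ conditioned to stay above $W$. Let $\varepsilon\downarrow0$ and use (CM). We find that $B-W$ is dominated by a Brownian excursion $Y$ on $[a,b]$ reweighted by $e^{-\nu Y(r)}$.

The density of $Y(r)$ is proportional to $z^2e^{-\nu z}$ times a decreasing Gaussian factor, so $\mathbb EY(r)\le3/\nu$. Given $Y(r)$, each half of $Y$ is the modulus of a three-dimensional Brownian bridge between the origin and a vector of length $Y(r)$. Hence $\mathbb EY(t)\le\mathbb EY(r)+\sqrt{3|t-r|}$. □

**Lemma 2.2.** *Take two independent Brownian bridges on $[a,b]$, from $x_i$ to $y_i$, $i=1,2$, each conditioned to stay above the same continuous $h$, with $x_i>h(a)$ and $y_i>h(b)$. The probability that they do not meet is at most $|x_1-x_2|\,|y_1-y_2|/(b-a)$.*

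*Proof.* We may assume $x_1>x_2$ and $y_1>y_2$. Let $P(x,y)$ be the probability that the free bridge from $x$ to $y$ stays above $h$.

The free bridge from $x_2$ to $y$ is the one from $x_1$ to $y$ minus the function $(x_1-x_2)(b-t)/(b-a)$. So $P(x_2,y)/P(x_1,y)$ is the probability of a fixed increasing event for the conditioned bridge from $x_1$ to $y$. By (M) it is nondecreasing in $y$, and therefore

$$P(x_1,y_2)P(x_2,y_1)\ge P(x_1,y_1)P(x_2,y_2).$$

Exchanging the paths after their first meeting, as in [8], shows that they meet with probability

$$\exp\Big(-\frac{(x_1-x_2)(y_1-y_2)}{b-a}\Big)\frac{P(x_1,y_2)P(x_2,y_1)}{P(x_1,y_1)P(x_2,y_2)}.$$

The claim follows from $1-e^{-z}\le z$. □

**Lemma 2.3.** *Let $f$ be concave on $\mathbb R$. Let $\omega_n$ be random paths on intervals $I_n\to[a,b]$, converging weakly to the Brownian bridge from $x>f(a)$ to $y>f(b)$. Let $h_n:I_n\to[-\infty,\infty)$ satisfy $h_n\le f+o(1)$ uniformly. Suppose that every $t\in(a,b)$ is a limit of times $t_n$ with $h_n(t_n)\to f(t)$. Then $\omega_n$ conditioned on $\omega_n\ge h_n$ converges weakly to that bridge conditioned to stay above $f$.*

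Here paths are extended by constants outside $I_n$.

*Proof.* Couple the paths so that $\omega_n\to\omega$ uniformly. By (CM), $\min(\omega-f)$ is almost surely nonzero, and it is positive with positive probability. The hypotheses therefore give $\mathbf 1\{\omega_n\ge h_n\}\to\mathbf 1\{\omega>f\}$ almost surely. □

**Lemma 2.4.** *A process is $\mu$-Gibbs for at most one $\mu$. Moreover, let $B_n$ be as in Theorem 1.2(b), and let $F_n\ge h_n$ be any concave functions. If $B_n-F_n$ converges weakly to a $\mu$-Gibbs process, then $-F_n''\to\mu$ vaguely.*

*Proof.* Let $0\le\psi\in C_c^\infty(-M,M)$. Let $\Phi\ge0$ be a bounded continuous function on $C([-M,M])$ that vanishes outside a bounded set of strictly positive paths. For a $\mu$-Gibbs process $X$, (CM) and the shift by $\psi$ give

$$\mathbb E\,\Phi(X-\psi)=e^{-\int\psi\,d\mu}\;\mathbb E\Big[\Phi(X)\exp\Big(\int\psi''X\,dt-\tfrac12\int\psi'^2dt\Big)\Big].\tag{2.1}$$

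The same identity holds for $B_n-F_n$ with $-F_n''$ in place of $\mu$, because positive paths satisfy the constraint. Both expectations are of bounded continuous functions. Choosing $\Phi$ with $\mathbb E\Phi(X)>0$ proves both assertions. □

*Proof of Theorem 1.2.* **Uniqueness.** Let $X^1,X^2$ be independent processes as in (a), and put $D=X^1-X^2$. By Lemma 2.2,

$$\mathbb P(D\text{ has no zero in }[M,R])\le\mathbb E\min\Big\{1,\frac{|D(M)D(R)|}{R-M}\Big\}\to0,\qquad R\to\infty.$$

The same holds on $[-R,-M]$. Now exchange the two paths between their first and last meetings in $[-R,R]$. This preserves the law of two independent free bridges, and it preserves the constraint. Hence it preserves the law of $(X^1,X^2)$. With probability tending to one it exchanges the restrictions to $[-M,M]$, so these have the same law.

The diffusion (1.1) is the ground-state transform of $-\frac12\partial_x^2+\frac x2$ with Dirichlet condition at $0$. By the Feynman–Kac formula and (CM) it is $\frac12dt$-Gibbs (see also Proposition 2.2 of [4]). Being stationary, it satisfies the growth condition in (a).

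**Existence and weak convergence.** Assume (1.4) and (1.5), and put $X_n=B_n-F_n$. After subtracting affine functions, $F_n\to f$ locally uniformly. Fix $r_0$ with $\mu((-r_0,r_0))>0$. If $R>r_0$ and $|t_n|\to R$, Lemma 2.1 gives

$$\limsup_n\mathbb EX_n(t_n)^+\le C(1+\sqrt R).\tag{2.2}$$

By (1.5) we can choose $t_n\to R$ and $t_n^\pm\to R\pm1$ along which $F_n-h_n\to0$. Condition on the values $B_n(t_n^\pm)\ge h_n(t_n^\pm)$. The density of $B_n(t_n)$ is then a Gaussian density times a nondecreasing function that vanishes below $h_n(t_n)$. The Gaussian has variance tending to $1/2$ and mean at least $h_n(t_n)-C_R$. Consequently

$$\mathbb P\big(B_n(t_n)\le h_n(t_n)+\eta\big)\le C_R'\,\eta.$$

The same argument applies at suitable times $s_n\to-R$. Thus $(X_n(s_n),X_n(t_n))$ is tight in $(0,\infty)^2$.

Apply Lemma 2.3 on $[s_n,t_n]$, given these end values, and diagonalize over integers $R$. Every subsequence of $X_n$ then has a further subsequence converging to a $\mu$-Gibbs process $X$. By (2.2), $\mathbb EX(t)\le C(1+\sqrt{|t|})$ for $|t|>r_0$. The example $h_n=f$ on $[-n,n]$, with end values $f(\pm n)+1/n$, proves existence. Uniqueness then gives $X_n\to\mathcal A^\mu$ in general.

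**Total variation.** Take $M'>M$ with $\mu(\{\pm M'\})=0$. By Skorokhod's representation it suffices to treat deterministic values $X_n(\pm M')=z_n^\pm\to z^\pm>0$. By (CM), $X_n$ on $[-M',M']$ is then a Brownian bridge reweighted by

$$w_n(\omega)=\exp\Big(\int_{(-M',M')}\omega\,dF_n'\Big)\mathbf 1\{\omega\ge h_n-F_n\}.$$

Let $\omega$ be the bridge from $z^-$ to $z^+$. Let $e_n$ vanish on $[-M,M]$, be linear on the two remaining intervals, and equal $z_n^\pm-z^\pm$ at $\pm M'$. By Cameron–Martin, the law of $\omega+e_n$ is within $o(1)$, in total variation, of the bridge from $z_n^-$ to $z_n^+$.

As in Lemma 2.3, $w_n(\omega+e_n)\to e^{-\int\omega\,d\mu}\mathbf 1\{\omega>0\}$ almost surely. The weights are dominated by $e^{C(1+\|\omega\|_\infty)}$, so they converge in $L^1$. Since $\omega+e_n=\omega$ on $[-M,M]$, the claim follows.

**Necessity.** Condition (1.4) follows from Lemma 2.4. If (1.5) fails, then along a subsequence $F_n-h_n\ge\eta>0$ on some interval $[a,b]$. Given end values of $X_n$ in a compact subset of $(0,\infty)^2$, a free bridge on $[a,b]$ has probability bounded below of staying above $F_n-\eta$ while visiting the region below $F_n-\eta/2$. The conditioning only increases this probability. This contradicts $\mathcal A^\mu>0$.

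Finally, $F_n$ is affine on every interval where $F_n>h_n$. So (1.4) implies (1.5) when $\mu$ has full support. □

## 3. Entrance and exit bounds for the walk

In this section we assume (W) and (1.6). Let $L$ be the tangent to $\hat g_T$ at $\tau T$. For a scale $\ell$ put

$$H(\ell)=\beta T^\gamma(\ell/T)^p,\qquad\lambda(\ell)=H(\ell)^2/\ell=\sigma^2(\ell/N)^{2p-1},$$

$$Z_\ell(s)=\frac{(S_+-L)(\tau T+\ell s)}{H(\ell)}.$$

Define $f_\ell$ and $h_\ell$ in the same way from $\hat g_T$ and from the barrier, with $h_\ell=-\infty$ where no constraint is imposed. Then $h_\ell\le f_\ell\le0$. Also $H(N)=\sigma\sqrt N$, so $X_T=Z_N-f_N$.

By (1.6), $f_\ell\to f$ locally uniformly as $\ell/T\to0$. Since $f$ is strictly concave, $f_\ell$ is eventually nonaffine on each fixed interval. That interval then contains a point where the majorant touches $g_T$. If the constraint is imposed only at integer times, we round this point, at a cost $O(1/H(\ell))$.

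Hence for any $\eta,\delta>0$ there is $r_0>0$ such that, for large $T$ and $N\le\ell\le r_0T$,

$$\begin{gathered}|f_\ell-f|\le\eta\ \text{ on }[-1,1],\\ \text{every subinterval of }[-1,1]\text{ of length }\delta\text{ contains a point where }h_\ell\ge f-\eta.\end{gathered}\tag{3.1}$$

Moreover $H(\ell)/\ell\le\beta r_0^{p-1}$ is as small as we wish.

Let $f^q$ be the tangent to $f$ at $q$. By strict concavity we can fix $\varepsilon\in(0,1]$ such that

$$f(s)+\varepsilon\le f^q(s)\qquad\text{for }|q|\le\tfrac12,\quad\tfrac34\le|s|\le1.\tag{3.2}$$

Define the event $G_\ell=\{|Z_\ell-f|\le\varepsilon\text{ on }[-1,1]\}$.

Let $\mathbb P^\circ$ be the law of the free walk, tilted so that its mean is the slope of $L$. Condition on the path outside the largest interval with integer endpoints contained in $[\tau T-\ell,\tau T+\ell]$. Apply Lemma A.1 there, with $u$ a fixed large multiple of $H(\ell)$. For small $r_0$, large $T$ and $N\le\ell\le r_0T$, this gives

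$$\mathbb P(E\cap G_\ell)\le C_1e^{C_1\lambda(\ell)}\,\mathbb P^\circ(E)\tag{3.3}$$

for every event $E$ determined by the increments of $Z_\ell$ on $[-\frac78,\frac78]$. The constant $C_1$ does not depend on $\eta$ or $\delta$.

**Proposition 3.1.** *There are $c,C>0$ such that, for every $R\ge1$,*

$$\limsup_{T\to\infty}\mathbb P(G_{RN}^c)\le Ce^{-cR^{2p-1}}.$$

*Proof.* We first show that, for suitable $r_0$ and large $T$,

$$\mathbb P(G_\ell\setminus G_{\ell/2})\le Ce^{-c\lambda(\ell)},\qquad N\le\ell\le r_0T.\tag{3.4}$$

Put $\eta=2^{-p}\varepsilon/10$. By homogeneity, $G_{\ell/2}$ is the event that $|Z_\ell-f|\le10\eta$ on $[-\frac12,\frac12]$. Choose a finite set $Q\subset[-\frac12,\frac12]$ such that $\min_{q\in Q}f^q\le f+\eta$ on that interval. Take $\delta\le1/8$ so small that $f$ and all $f^q$, $q\in Q$, vary by at most $\eta$ on subintervals of $[-1,1]$ of length $\delta$.

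*Oscillations.* Let $E$ be the event that $Z_\ell$ varies by more than $\eta$ on some subinterval of $[-\frac78,\frac78]$ of length $\delta$. If $H(\ell)/\ell\le\delta$, then (A.3) gives

$$\mathbb P^\circ(E)\le C\delta^{-1}e^{-c\eta^2\lambda(\ell)/\delta},$$

with $c,C$ independent of $\delta$. Decrease $\delta$ until $c\eta^2/\delta\ge C_1+1$, and then choose $r_0$. By (3.3), $\mathbb P(E\cap G_\ell)\le Ce^{-\lambda(\ell)}$.

*Lower bound.* Outside $E$, the constraint and (3.1) give $Z_\ell\ge f-3\eta$ on $[-\frac12,\frac12]$.

*Upper bound.* Suppose that $G_\ell\setminus E$ occurs and that $Z_\ell>f+10\eta$ somewhere in $[-\frac12,\frac12]$. Then, for some $q\in Q$, the path $V=Z_\ell-f^q$ exceeds $9\eta$ there.

Let $i$ and $j$ be the first and last integer times in $[\tau T-\ell,\tau T+\ell]$ at which $V\ge3\eta$. By (3.2), both correspond to $|s|<3/4$. Outside $E$, the path $V$ varies by at most $2\eta$ over a rescaled time $\delta$. Therefore

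$$j-i\ge\delta\ell,\qquad V\in[3\eta,5\eta]\ \text{ at the times }i\text{ and }j.\tag{3.5}$$

Now fix $q$ and condition only on $i$, $j$ and the path outside $(i,j)$, with (3.5) satisfied. The values of $i,j$ are determined by that outer path, so $[i,j]$ is a stopping domain in the sense of [3]. The inner path is thus a bridge conditioned to stay above the barrier. In the coordinate $V$ the barrier is at most $\eta$.

The slope of this bridge differs from that of $L$ by $O(H(\ell)/\ell)$. For small $r_0$ it therefore lies in a fixed compact subset of $J$. By (A.3), the unconditioned bridge deviates from its chord by more than $\eta$, in the coordinate $V$, with probability at most $\pi=Ce^{-c\lambda(\ell)}$. If it does not deviate, it satisfies the constraint and stays below $6\eta$. So the conditional probability of exceeding $9\eta$ is at most $2\pi$. Summing over $q\in Q$ proves (3.4).

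*Iteration.* Apply (3.4) to $\ell=2^kRN$, $k\ge1$, up to the largest such scale $\ell_*\le r_0T$. Since $H(\ell_*)$ is of order $T^\gamma$, Lemma A.2 and (3.1) give $\mathbb P(G_{\ell_*})\to1$. The errors sum to at most $\sum_{k\ge1}C\exp(-c(2^kR)^{2p-1})$. □

## 4. Proof of Theorems 1.1 and 1.3

### 4.1. Theorem 1.3 for Brownian motion

By (1.6), the tangent to $\hat g$ at $\tau$ lies strictly above $\hat g$ at $\pm1$. The same holds, uniformly, for the supporting lines at nearby points. Since the offsets are $o(T^\gamma)$, the least concave majorant of $g_T$ with end values $x_T,y_T$ equals $\hat g_T$ near $\tau T$ for large $T$.

After subtracting the tangent and rescaling as in (1.2), this majorant converges locally uniformly to $f$. Hence (1.4) holds with $\mu=-f''$, which has full support. Since $N/T\to0$, Theorem 1.2 applies. □

### 4.2. Theorem 1.3 for the walk

Take $\ell=RN$ in (3.3). For events $E$ determined by the increments of $Z_N$ on $[-R/2,R/2]$ we obtain

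$$\mathbb P(E)\le C_R\,\mathbb P^\circ(E)+\mathbb P(G_{RN}^c).\tag{4.1}$$

Under $\mathbb P^\circ$ these increments converge to those of standard Brownian motion. On $G_{RN}$ the value $Z_N(0)$ is bounded. By Proposition 3.1, with $R$ arbitrarily large, $Z_N$ is tight.

Let $Z$ be a subsequential limit. By (3.1), $Z\ge f$. Apply (4.1) to the event that $Z_N-f$ oscillates by less than $\eta$ on a fixed interval. Letting $T\to\infty$, then $\eta\downarrow0$, then $R\to\infty$, we see that almost surely $Z-f$ vanishes identically on no interval.

Fix $a<b$. Between the integer times corresponding to $a$ and $b$, given the outside path, $S_+$ is a conditioned walk bridge. We use (A.4), (3.1) and Lemma 2.3 to pass to the limit. On the event $\{Z(a)>f(a),\,Z(b)>f(b)\}$, given $Z$ outside $(a,b)$, the path $Z$ on $[a,b]$ is a Brownian bridge conditioned to stay above $f$. In particular $Z>f$ on $[a,b]$ on this event.

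Almost surely, every compact interval is contained in some $[a,b]$ with rational endpoints for which the event occurs. Hence $Z>f$ everywhere, and $Z-f$ is $\mu$-Gibbs.

It remains to identify the law. By Proposition 3.1, with probability tending to one as $R\to\infty$,

$$Z(\pm R)\le f(\pm R)+\varepsilon R^p.$$

By (3.2) and homogeneity, every tangent to $f$ at a point of $[-R/2,R/2]$ then passes above both endpoints. So the least concave majorant of $f$ on $[-R,R]$ with end values $Z(\pm R)$ equals $f$ on $[-R/2,R/2]$. Theorem 1.2(b) applies to every sequence of such end values, hence uniformly to all of them. Letting $R\to\infty$ shows that $Z-f$ has the law of $\mathcal A^\mu$. Since $f_N\to f$, we conclude that $X_T\to\mathcal A^\mu$. □

### 4.3. Necessity in Theorem 1.1

Suppose that $X_T\to\mathcal A$. Let $\varphi_T$ be obtained from $\hat g_T$ by subtracting its right tangent at $\tau T$ and rescaling as in (1.2). Put $\mu_T=-\varphi_T''$.

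It suffices to prove that $\mu_T\to\frac12dt$ vaguely. Indeed, since $\varphi_T(0)=\varphi_T'(0^+)=0$, this gives $\varphi_T(t)\to-t^2/4$ locally uniformly. As $N/T$ is a negative power of $T$ times a constant, this is (1.3).

In case (B) the convergence of $\mu_T$ is Lemma 2.4.

In case (W) we first show that $\mu_T$ is locally bounded. Fix $M$, and choose $\eta>0$ such that $\mathbb P(\min_{[-M,M]}X_T\ge2\eta)\ge1/2$ for large $T$. For an interval $I\subset[\tau T-MN,\tau T+MN]$ with integer endpoints, let $D(I)$ be the maximal height of $\hat g_T$ above its chord over $I$. We claim that, for some $\delta>0$ and all large $T$,

$$D(I)\le\eta\sigma\sqrt N\qquad\text{whenever }|I|\le\delta N.\tag{4.2}$$

Suppose not. Since $\hat g_T$ is uniformly Lipschitz here, removing one step from $I$ changes $D(I)$ by $O(1)$. Along a subsequence we therefore find intervals $I_T$ with

$$D(I_T)=(\eta+o(1))\sigma\sqrt N,\qquad c\sqrt N\le|I_T|=o(N).$$

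By tightness, the oscillation of $X_T$ over $I_T$ tends to zero in probability. Thus, with probability at least $1/3$, the two end values of $X_T$ on $I_T$ are at least $2\eta$ and differ by $o(1)$. Condition on such values.

The chord of $S_+$ then has slope within $o(1)$ of that of the chord of $\hat g_T$, so this slope lies in a compact subset of $J$. The chord also lies at least $(\eta-o(1))\sigma\sqrt N$ above $\hat g_T$. By (A.3), the free bridge stays within $o(\sqrt N)$ of its chord with probability tending to one. The constraint is therefore negligible, and $X_T$ oscillates by at least $\eta-o(1)$ over $I_T$. This contradiction proves (4.2).

By concavity, $D(I)$ is at least $|I|/8$ times the drop in slope across the middle half of $I$. So (4.2) bounds $\mu_T$ on compact subsets of $(-M,M)$.

Now pass to any subsequence along which $\varphi_T$ converges locally uniformly, say to $\varphi$. Since $\mathcal A>0$, with probability tending to one $S_+$ stays above $\hat g_T$ throughout the window. Given this event and its end values, $S_+$ is a walk bridge conditioned to stay above $\hat g_T$. By (A.4) and Lemma 2.3, $\mathcal A$ is $(-\varphi'')$-Gibbs. Lemma 2.4 gives $-\varphi''=\frac12dt$, as required. □

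## 5. Extensions

(i) *The whole semicircle.* In case (B), with $\gamma=1$, $g(s)=\sqrt{1-s^2}$ and zero offsets, one has $N=(1-\tau^2)(T/2)^{2/3}$. This is $o((1-|\tau|)T)$ uniformly in $\tau$. So (1.4) holds along every sequence $\tau_T\in(-1,1)$. The convergence in [4] therefore holds in total variation, uniformly in $\tau\in(-1,1)$.

(ii) *Ridges and curvature jumps.* Two further statements from Section 5 of [4] follow.

For (B), let $\gamma=1$, let the offsets tend to zero, and let $g$ be concave with a jump $-\nu$ in slope at $\tau$. Theorem 1.2 applies without rescaling, with $\mu=\nu\delta_0$. The computation in Lemma 2.1 shows that $\mathcal A^\mu(0)$ has density $\frac12\nu^3x^2e^{-\nu x}$.

For $p=2$ and $c_-\ne c_+$ in Theorem 1.3, $\mathcal A^\mu(0)$ has density proportional to $\Omega(v_-x)\Omega(v_+x)$, where $v_\pm=(4c_\pm)^{1/3}$. Indeed, running the two ground-state diffusions outward from this law gives a $\mu$-Gibbs process with tight marginals, and Theorem 1.2(a) identifies it.

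(iii) *Steep ends for log-concave steps.* The slope assumption away from $\tau$ enters only through Lemma A.2. Suppose that the step has a strictly positive log-concave density on $\mathbb R$, or a strictly positive log-concave mass function on its lattice. Then $J=\mathbb R$, and (M) holds for constraints at integer times by Holley's inequality. Squeezing $g$ between Lipschitz functions extends Lemma A.2 to every continuous $g$. For these walks, Theorems 1.1 and 1.3 thus hold for every $g$ that is Lipschitz near $\tau$, including the semicircle.

(iv) *Steep ends for general steps.* Some assumption is needed here, even when all exponential moments exist. Let $a_j=2^{4^j}$, and let $\mathbb P(\xi=k)$ be proportional to $e^{-k^2}$ on $\{0,\pm1,\pm a_1,\pm a_2,\dots\}$. Take the semicircle with $\gamma=1$, zero offsets, the constraint at integer times, and $T=a_j^2$.

The constraint forces the first and last steps to have size at least $a_{j+1}=T^2$. One such step at each end, with zero steps in between, has weight at least $e^{-2T^4-CT}$. Paths with a larger step, or with a third step of this size, have total weight at most $CT^3e^{-3T^4}$. Thus $S_+(\tau T)\ge T^2-2T^{3/2}$ with probability tending to one, although (1.3) holds.

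## APPENDIX

### A.1. Standard estimates

Fix a compact set $K\subset J$. For $v\in K$, let $\mathbb P_v$ be the exponentially tilted walk with mean step $v$ and variance $\sigma_v^2$. Tilting does not change bridge laws. Let $\rho_m$ and $\rho_m^v$ be the densities of the sum of $m$ steps before and after tilting. In the lattice case, densities are taken with respect to $d$ times counting measure, and only lattice arguments are considered.

The local limit theorem ([11], Chapter VII) states that

$$\sup_{v\in K}\sup_z\Big|\sigma_v\sqrt{2\pi m}\,\rho_m^v(z)-e^{-(z-mv)^2/2m\sigma_v^2}\Big|\to0.\tag{A.1}$$

Its Fourier proof is uniform in $v$. Indeed, the tilted laws are continuous in total variation and have uniform exponential moments. In the density case they are also bounded in $L^q$ for some $q>1$, because $\int(e^{\theta x}\rho_1)^q\le\|\rho_1\|_\infty^{q-1}e^{\Lambda(q\theta)}$. By Young's inequality, a sum of sufficiently many independent steps with arbitrary tilts from $K$ has a uniformly bounded density.

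Let $\Lambda^*$ be the Legendre transform of $\Lambda$. For large $m$ and sufficiently small $|z|/m$, tilting and (A.1) give

$$\rho_m(mv)\asymp m^{-1/2}e^{-m\Lambda^*(v)},\qquad\rho_m^v(mv+z)\ge cm^{-1/2}e^{-Cz^2/m},\qquad\|\rho_m^v\|_\infty\le Cm^{-1/2}.\tag{A.2}$$

For independent steps with tilts from $K$, the exponential maximal inequality gives

$$\mathbb P\Big(\max_{k\le m}|S_k-\mathbb ES_k|\ge u\Big)\le Ce^{-c\min(u^2/m,\,u)}.\tag{A.3}$$

For large $m$, the same bound holds for the deviation from its chord of a bridge of slope $v\in K$. This is because, by (A.1), each half of the bridge has a bounded density with respect to $\mathbb P_v$.

Finally, (A.1) and Donsker's theorem give the usual invariance principle. For bridges of $m\to\infty$ steps whose slopes converge to $v\in J$,

$$\frac{(S-\text{chord})(m\,\cdot)}{\sigma_v\sqrt m}\ \text{ converges weakly to the standard Brownian bridge.}\tag{A.4}$$

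### A.2. Comparison with the free walk

In this subsection $S$ has the centered steps $\xi-v$ under $\mathbb P_v$, $v\in K$. We write $\mathbb P$ for its law started at $0$, $\rho_m$ for its densities, and $\mathbb P^{x,y}$ for its bridge on $[0,m]$.

**Lemma A.1.** *There are $C,\varepsilon_0,m_0>0$, depending only on the step law and $K$, with the following property. Let $m\ge m_0$, $\sqrt m\le u\le\varepsilon_0m$ and $|x|,|y|\le u$. Let $h:[0,m]\to[-\infty,0]$ satisfy $\mathbb P^{x,y}(S\ge h)>0$. Then, for every event $E$ determined by the steps inside $[m/20,19m/20]$,*

$$\mathbb P^{x,y}\big(E\cap\{\max|S|\le u\}\mid S\ge h\big)\le Ce^{Cu^2/m}\,\mathbb P(E).$$

*Proof.* Put $k=\lfloor m/40\rfloor$, and call a step *small* if its modulus is at most $2u$. Let $\alpha_-$ be the probability that the walk started at $x$ makes $k$ small steps and stays above $h$ on $[0,k]$. Define $\alpha_+$ in the same way for the reversed walk started at $y$ at time $m$.

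On $\{\max|S|\le u\}$ all steps are small. Integrate out the steps $k+1,\dots,2k$, using $\|\rho_k\|_\infty\le Cm^{-1/2}$. This gives

$$\rho_m(y-x)\,\mathbb P^{x,y}(E,\ \max|S|\le u,\ S\ge h)\le Cm^{-1/2}\alpha_-\alpha_+\mathbb P(E).\tag{A.5}$$

We now bound the denominator from below. By (A.3), we can fix $D>1$ such that a bridge of $r\in[m/2,m]$ steps, with both end values in $[Du,(D+2)u]$, stays positive with probability at least $1/2$.

The first $k$ steps, conditioned to be small, are independent. Both $\{x+S\ge h\text{ on }[0,k]\}$ and $\{S_k\ge(D+1)u\}$ are increasing in these steps. By Harris' inequality for product measures [6], increasing events are positively correlated. So the probability that the $k$ steps are small and both events occur is at least

$$\alpha_-\big[\mathbb P(S_k\ge(D+1)u)-k\,\mathbb P(|S_1|>2u)\big]\ge\alpha_-\big[ce^{-Cu^2/m}-Cme^{-cu}\big]\ge c'\alpha_-e^{-Cu^2/m}.$$

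Here we used (A.2), then $u^2/m\le\varepsilon_0u$ and $u\ge\sqrt m$, with $\varepsilon_0$ small and $m_0$ large.

On this event, the first integer time $i$ at which $x+S_i\ge Du$ satisfies $i\le k$ and $x+S_i\le(D+2)u$, and the constraint holds up to time $i$. The same argument applies to the reversed walk.

Decompose the bridge at these two first passage times. The middle piece has between $m/2$ and $m$ steps, and its end values differ by at most $2u$. By (A.2) and the choice of $D$, its positive paths have total density at least $cm^{-1/2}e^{-Cu^2/m}$. Summing over the two passage times and positions gives

$$\rho_m(y-x)\,\mathbb P^{x,y}(S\ge h)\ge cm^{-1/2}\alpha_-\alpha_+e^{-Cu^2/m}.$$

Dividing (A.5) by this bound cancels the unknown factors $\alpha_\pm$ and proves the lemma. □

### A.3. Law of large numbers

**Lemma A.2.** *In case* (W) *the conditioning event has positive probability for large $T$, and $T^{-\gamma}\|S_+-\hat g_T\|_\infty\to0$ in probability.*

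*Proof.* If $\gamma=1$, put $I=\Lambda^*$. If $\gamma<1$, first tilt the walk to have mean zero, and put $I(v)=v^2/2\sigma^2$. Set $w=T^{2\gamma-1}$ and $\mathcal I=\int_{-1}^1I(\hat g')$. In both cases $T\Lambda^*(T^{\gamma-1}v)/w\to I(v)$, uniformly over the slopes that occur below. By the *weight* of an event we mean its bridge probability times $\rho_{2T}(y_T-x_T)$.

*Lower bound.* Given $\eta>0$, let $\psi$ be the minimum of finitely many supporting lines of $\hat g$, including those at $\pm1$, such that $\int I(\psi')\le\mathcal I+\eta$. Put $\psi_T=T^\gamma\psi(\cdot/T)$, and round its interior vertices to integer times.

At each such time require $S-\psi_T\in[C,C+d]$, with $d=1$ in the density case. For a large constant $C$, each chord between consecutive marked times, including $\pm T$, lies above the corresponding supporting line of $\hat g_T$.

A bridge of $m$ steps stays weakly above its chord with probability at least $1/m$, since some cyclic shift of its steps does so. Use (A.2) on each piece, and note that $\log T=o(w)$. As $\eta$ is arbitrary, the conditioning event has weight at least $e^{-w\mathcal I-o(w)}$.

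*Upper bound.* We tilt along the majorant, as in [10]. Put

$$v_i=\hat g_T(i)-\hat g_T(i-1),\qquad\Lambda'(\theta_i)=v_i,\qquad Y_i=S(i)-\hat g_T(i).$$

The $\theta_i$ are nonincreasing and $O(T^{\gamma-1})$. Let $\mathbb Q$ give the $i$th step the tilt $\theta_i$. Summation by parts shows that the original law has density

$$\exp\Big(-\sum_i\Lambda^*(v_i)-\theta_TY_T+\theta_{-T+1}Y_{-T}-\sum_{|i|<T}(\theta_i-\theta_{i+1})Y_i\Big)$$

with respect to $\mathbb Q$.

If $\theta_i>\theta_{i+1}$, then $g_T=\hat g_T$ somewhere in $(i-1,i+1)$. By uniform continuity of $g$, the constraint then gives $Y_i\ge-o(T^\gamma)$, uniformly in such $i$. Also $Y_{\pm T}=o(T^\gamma)$. So the density is at most $e^{-w\mathcal I+o(w)}$ on the conditioning event.

By (A.3), the event $\{\max_{i\le0}|Y_i|\ge\eta T^\gamma\}$ has $\mathbb Q$-probability at most $Ce^{-c_\eta w}$. The sum of the remaining steps has a bounded density. Hence the intersection of this event with the conditioning event has weight at most $e^{-w\mathcal I-c_\eta w+o(w)}$. The right half is treated in the same way, starting from time $T$. Comparison with the lower bound completes the proof. □
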